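# A short proof of the characterisation of cyclically hyperbolic special groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Genevois states that a virtually cocompact special group is weakly hyperbolic relative to finitely many cyclic subgroups if and only if it does not contain $F_2\times F_2$. We give a short proof. The main observation is that coning off finitely many cyclic subgroups of a right-angled Artin group does not shrink finitely generated subgroups lying deep enough in the lower central series. This is shown by counting hyperplanes.

## 1. Introduction

Let $G$ be a group with a finite generating set $S$. For a finite subset $Z\subset G$, let $\widehat G_Z$ be the Cayley graph of $G$ with respect to $S\cup\bigcup_{z\in Z}\langle z\rangle$. Up to quasi-isometry, this graph does not depend on $S$ and is the cone-off of $G$ over the cosets of the subgroups $\langle z\rangle$. The group $G$ is *cyclically hyperbolic* if $\widehat G_Z$ is Gromov hyperbolic for some finite $Z$.

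A group is *cocompact special* if it is the fundamental group of a compact special cube complex [HW]. As in [G1], special complexes are nonpositively curved and have two-sided hyperplanes. We write $\gamma_c(H)$ for the $c$-th term of the lower central series of $H$.

**Theorem 1.** *For a virtually cocompact special group $G$, the following are equivalent.*

- **(a)** *$G$ is cyclically hyperbolic.*
- **(b)** *For some finite-index subgroup $H\le G$ and some $c$, the group $\gamma_c(H)$ does not contain $\mathbb Z^2$.*
- **(c)** *$G$ does not contain $F_2\times F_2$.*

*The implications* (a) ⇒ (b) ⇒ (c) *hold for every finitely generated group that virtually embeds in a right-angled Artin group.*

### Previous work

The equivalence (a) ⇔ (c) is due to Genevois [G1, Theorem 1.1], and his is the only earlier proof I know of. Most of it is devoted to (a) ⇒ (c), which is deduced from a strong Tits alternative for cyclically hyperbolic cubulated groups. That argument uses trees of hyperplanes, Caprace–Sageev rank rigidity, contracting isometries, homomorphisms attached to the Roller boundary, and acylindrical hyperbolicity [G1, §§3–4]. The converse uses disc diagrams, a staircase lemma, a calculus of words for special complexes, and Bowditch's hyperbolicity criterion [G1, §§2, 5].

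More recently, Genevois [G2] characterised (c) for cocompact special groups by a different property, polynomial hyperbolicity. To deduce (a) ⇒ (c) from that characterisation, one would still need a growth estimate for cone-offs over arbitrary cyclic subgroups.

### What is new

1. The implication (a) ⇒ (c) is reduced to one counting argument, Proposition 3. It replaces §§3–4 of [G1] and uses none of the machinery of those sections. It also gives condition (b) and the last sentence of Theorem 1, which to my knowledge are new.
2. For (c) ⇒ (a), we keep Genevois's choice of subgroups to cone off and his use of Bowditch's criterion. A few lines about medians replace the disc diagrams and staircases, and no word calculus is needed.

No result of [G1] or [G2] is used. We do not reprove the further statements of [G1] about general cubulated groups.

## 2. Standard facts

Let $A$ be the right-angled Artin group on a finite graph with vertex set $V$. For $\Lambda\subset V$, put $A_\Lambda=\langle\Lambda\rangle$. We identify $A$ with its Cayley graph, with metric $d$, and write $|g|=d(1,g)$. This graph is the 1-skeleton of a CAT(0) cube complex, the universal cover of the Salvetti complex.

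Let $W(x,y)$ be the set of hyperplanes separating the vertices $x$ and $y$. Let $I(x,y)$ be the union of the geodesics from $x$ to $y$. We use the following classical facts.

**(F1) Medians** [Sa, Ch]. A geodesic from $x$ to $y$ crosses each hyperplane of $W(x,y)$ once and crosses no other, so $d(x,y)=\#W(x,y)$. Two hyperplanes cross if all four intersections of their half-spaces are non-empty. Any three vertices have a median $m(x,y,w)\in I(x,y)\cap I(x,w)\cap I(w,y)$. It lies on the majority side of every hyperplane, and hence is 1-Lipschitz in each variable.

**(F2) Labels.** All edges dual to a hyperplane have the same label in $V$, and crossing hyperplanes have commuting labels. The hyperplane dual to the edge $[g,gs]$ has stabiliser $gA_{\operatorname{lk}(s)}g^{-1}$, where $\operatorname{lk}(s)$ is the set of neighbours of $s$. Killing the generators outside $\Lambda$ retracts $A$ onto $A_\Lambda$. So every hyperplane stabiliser is a retract of $A$.

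**(F3) Cyclic reduction** [Se]. Every $z\in A$ is represented by a word $uvu^{-1}$ such that the word $uv^nu^{-1}$ is geodesic for all $n\ge1$.

**(F4) Subgroups.** Two non-commuting elements of $A$ generate a copy of $F_2$ [Ba]. Abelian subgroups of $A$ are finitely generated and undistorted, as in any CAT(0) group [BH, II.7 and III.Γ.4].

**(F5) Lower central series** [Dr, DK]; see also [Wa]. We have $\bigcap_c\gamma_c(A)=\{1\}$, and each $A/\gamma_c(A)$ is torsion-free. Like every torsion-free nilpotent group, $A/\gamma_c(A)$ has unique roots: if $x^k=y^k$ with $k\neq0$, then $x=y$ [KM, §16.2].

**(F6) Special groups** [HW]. A cocompact special group $H$ embeds in some $A$ so that it preserves a convex subgraph $C\ni1$ with finitely many $H$-orbits of vertices. Finite-index subgroups of cocompact special groups are cocompact special.

**(F7) Bowditch's criterion** [Bo, Proposition 3.1]. Let $Y$ be a connected graph and $D\geq0$. Suppose that each pair of vertices $x,y$ is assigned a connected subgraph $L(x,y)$ containing them, such that:

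- (i) $L(x,y)$ lies in the $D$-neighbourhood of $L(x,w)\cup L(w,y)$ for all $x,y,w$;
- (ii) $L(x,y)$ has diameter at most $D$ in $Y$ whenever $d_Y(x,y)\le1$.

Then $Y$ is hyperbolic.

We also need a routine variant of the Švarc–Milnor lemma.

**Lemma 2.** *Let a finitely generated group $H$ act on a connected, locally finite graph $X$, freely and with finitely many orbits on vertices. Take finitely many pairs $(z_i,x_i)$, with $z_i\in H$ and $x_i$ a vertex. Form $Y$ from $X$ by joining $hx_i$ to $hz_i^nx_i$ for all $i$, $h\in H$ and $n\in\mathbb Z$. Then $Y$ is quasi-isometric to $\widehat H_Z$, where $Z$ is the set of the $z_i$.*

*Proof.* Fix a set $T$ of representatives of the vertex orbits, and a point $o\in T$. The maps $h\mapsto ho$ and $ht\mapsto h$ (for $t\in T$) are coarse inverses. They are Lipschitz before any edges are added, because there are finitely many orbits of edges.

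They remain Lipschitz afterwards. The points $ho$ and $hz_i^no$ are within $d_X(o,x_i)$ of the ends of the added edge $[hx_i,hz_i^nx_i]$. Conversely, if $x_i=k_it$ with $k_i\in H$ and $t\in T$, then the ends of this edge map to $hk_i$ and $hz_i^nk_i$. These are boundedly close to $h$ and $hz_i^n$, which are joined in $\widehat H_Z$. ∎

## 3. Deep subgroups survive coning off

**Proposition 3.** *Let $H\le A$ be finitely generated, let $Z\subset H$ be finite, and let $\|g\|$ be the distance from $1$ to $g$ in $\widehat H_Z$. There is an integer $c$ with the following property. For every finitely generated subgroup $B\le\gamma_c(H)$, there is a constant $M$ such that*
$$|g|\le M\|g\|\qquad\text{for all }g\in B.$$

The proof counts hyperplanes in an orbit, in the spirit of Brooks's counting functions [Br]. The use of retractions is borrowed from the usual proof that retracts of residually finite groups are separable (see [HsW]).

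*Proof.* Enlarging $Z$ can only decrease $\|\cdot\|$, so we may assume that $Z$ contains the chosen generators of $H$. Write $W(g)=W(1,g)$. Then
$$W(gh)\subset W(g)\cup gW(h),\qquad W(g^{-1})=g^{-1}W(g).\tag{1}$$
By induction, for every subset $E\subset A$,
$$W(g)\subset\bigcup_{e\in E}\langle E\rangle\, W(e)\qquad\text{for all }g\in\langle E\rangle.\tag{2}$$

There are finitely many pairs $(z,J)$ with $z\in Z$ and $J\in W(z)$. For each such $J$, choose a retraction $r_J\colon A\to\operatorname{Stab}(J)$, using (F2). By (F5), we can choose $c$ so that $N=\gamma_c(A)$ contains none of the non-trivial elements among the $z^{-1}r_J(z)$.

**Claim.** *For each such pair $(z,J)$, every $N$-orbit of hyperplanes contains at most one member of $\langle z\rangle J$.*

Suppose that $z^iJ$ and $z^jJ$ lie in the same $N$-orbit, with $k=i-j\ne0$. Since $N$ is normal, $z^k\in N\operatorname{Stab}(J)$. The retraction $r_J$ maps $N$ into $N$ and fixes $\operatorname{Stab}(J)$ pointwise, so
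$$r_J(z)^k\equiv z^k\pmod N.$$
Roots in $A/N$ are unique, so $z^{-1}r_J(z)\in N$. By the choice of $N$, this forces $z=r_J(z)\in\operatorname{Stab}(J)$. Hence $z^iJ=z^jJ$, which proves the claim.

Now let $\nu(g)$ be the largest number of hyperplanes of $W(g)$ that lie in a single $N$-orbit. Since $N$ is normal, $A$ permutes the $N$-orbits, so (1) gives $\nu(gh)\le\nu(g)+\nu(h)$. By (2) with $E=\{z\}$ and the claim, $\nu(z^n)\le\#W(z)=|z|$ for all $z\in Z$ and $n\in\mathbb Z$. Therefore
$$\nu(g)\le\ell\,\|g\|\quad\text{for all }g\in H,\qquad\text{where }\ell=\max_{z\in Z}|z|.$$

Finally, let $B\le\gamma_c(H)\le N$ be generated by a finite set $E$, and put $R=\sum_{e\in E}|e|$. For $g\in B$, the set $W(g)$ is covered by at most $R$ orbits of $N$, by (2). Thus
$$|g|=\#W(g)\le R\,\nu(g)\le R\ell\,\|g\|.\qquad∎$$

**Corollary 4.** *If $\widehat H_Z$ is hyperbolic, then $\gamma_c(H)$ does not contain $\mathbb Z^2$.*

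*Proof.* Suppose that $B\le\gamma_c(H)$ is isomorphic to $\mathbb Z^2$, and give $B$ a word metric. The inclusion $B\to\widehat H_Z$ is Lipschitz. Since $B$ is undistorted in $A$ by (F4), Proposition 3 shows that the inclusion is a quasi-isometric embedding. But the Euclidean plane does not embed quasi-isometrically in a hyperbolic geodesic space [BH, III.H.1.9]. ∎

## 4. Hyperbolic cone-offs

**Proposition 5.** *Let $H$ be a cocompact special group that does not contain $F_2\times F_2$. There is a finite set $Z_0\subset H$ such that $\widehat H_Z$ is hyperbolic for every finite $Z$ with $Z_0\subset Z\subset H$.*

*Proof.* Take $H\le A$ and $C$ as in (F6), so that $H\subset C$. Let $T$ be a finite set of representatives of the $H$-orbits of vertices of $C$. For a vertex $x\in C$ and $\Lambda\subset V$, put
$$H(x,\Lambda)=H\cap xA_\Lambda x^{-1}.$$
By (F4), there is a finite set $Z_0\subset H$ containing a generating set of each abelian group of the form $H(t,\Lambda)$ with $t\in T$.

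Given $Z\supset Z_0$, form $Y$ from $C$ by joining $h$ to $hz^n$ for all $h\in H$, $z\in Z$ and $n\in\mathbb Z$. The metric $\rho$ of $Y$ is $H$-invariant, and $\rho\le d$ because $C$ is convex. Convexity also ensures that intervals and medians of points of $C$ lie in $C$. By Lemma 2, it suffices to show that $Y$ is hyperbolic.

**Step 1.** *There is a constant $K$ such that, whenever $H(x,\Lambda)$ is abelian, the set $C\cap xA_\Lambda$ has $\rho$-diameter at most $K$.*

After translating by $H$, we may assume that $x\in T$. This leaves finitely many cases, so it is enough to show that each set is bounded. An element of $H$ that takes one point of $xA_\Lambda$ to another lies in $H(x,\Lambda)$. So $C\cap xA_\Lambda$ is a union of at most $\#T$ orbits of $H(x,\Lambda)$. This abelian group is a product of finitely many subgroups $\langle z\rangle$ with $z\in Z$, so its orbits in $Y$ are bounded.

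**Step 2.** *Let $x,y\in C$, let $p,q\in I(x,y)$, and put $m=m(x,p,q)$. Then $\rho(m,p)\le K$ or $\rho(m,q)\le K$.*

A hyperplane in $W(m,p)$ separates $p$ from both $x$ and $q$. Since $p\in I(x,y)$, it separates $\{x,q\}$ from $\{p,y\}$. Likewise, a hyperplane in $W(m,q)$ separates $\{x,p\}$ from $\{q,y\}$. By (F1), every hyperplane of the first kind crosses every hyperplane of the second kind.

Let $\Phi$ and $\Psi$ be the sets of labels of $W(m,p)$ and $W(m,q)$. Then $p\in mA_\Phi$ and $q\in mA_\Psi$, and $A_\Phi$ commutes with $A_\Psi$ by (F2).

If $H(m,\Phi)$ and $H(m,\Psi)$ were both non-abelian, each would contain a copy of $F_2$, by (F4). These copies would commute, and would intersect trivially because $F_2$ has trivial centre. So $H$ would contain $F_2\times F_2$. Hence one of the two groups is abelian, and Step 1 applies.

**Step 3.** *Let $x=p_0,\dots,p_n=y$ be a geodesic of $C$. Every vertex $q\in I(x,y)$ is within $\rho$-distance $2K+1$ of some $p_i$.*

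Put $m_i=m(x,p_i,q)$. Then $m_0=p_0$, $m_n=q$ and $d(m_i,m_{i+1})\le1$. Let $i$ be the largest index with $\rho(p_i,m_i)\le K$. If $i=n$, we are done. Otherwise Step 2 gives $\rho(m_{i+1},q)\le K$, and so $\rho(p_i,q)\le 2K+1$.

**Step 4.** *The subgraphs $L(x,y)=I(x,y)$ of $Y$ satisfy* (F7).

Given $x,y,w$, a geodesic of $C$ from $x$ to $y$ through $m(x,y,w)$ lies in $I(x,w)\cup I(w,y)$. So (i) follows from Step 3.

Condition (ii) is clear if $d(x,y)\le1$. Otherwise $x$ and $y$ are joined by an added edge, and after translating we may assume that $\{x,y\}=\{1,z^n\}$ with $z\in Z$ and $n\ge1$. Write $z=uvu^{-1}$ as in (F3). Every vertex of the geodesic $uv^nu^{-1}$ has the form $z^ip$, where $p$ is a prefix of $uv$. This geodesic therefore stays within distance $|z|$ of $\langle z\rangle$, a set of $\rho$-diameter at most $1$. By Step 3, the $\rho$-diameter of $I(1,z^n)$ is bounded in terms of $K$ and $|z|$ alone. Since $Z$ is finite, (ii) holds.

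Thus $Y$ is hyperbolic. ∎

## 5. Proof of Theorem 1

Let $G$ be a finitely generated group that virtually embeds in a right-angled Artin group. Choose a finite-index normal subgroup $H$ that embeds in one. Since $H$ is finitely generated, we may take the defining graph to be finite. If $G$ is virtually cocompact special, (F6) lets us take $H$ cocompact special.

Let $T\ni1$ be a transversal for $H$ in $G$. For a finite set $Z\subset H$, put
$$Z'=\{tzt^{-1}: t\in T,\ z\in Z\},$$
so that $Z\subset Z'\subset H$. The edges added to the Cayley graph of $G$ to form $\widehat G_Z$ join $ht$ to $htz^n=h(tzt^{-1})^nt$. Lemma 2, applied to the pairs $(tzt^{-1},t)$, shows that
$$\widehat G_Z\text{ is quasi-isometric to }\widehat H_{Z'}.\tag{3}$$

**(a) ⇒ (b).** Suppose that $\widehat G_Z$ is hyperbolic. Replacing each $z\in Z$ by $z^{[G:H]}$ does not change the quasi-isometry type of $\widehat G_Z$, so we may assume that $Z\subset H$. Now apply (3) and Corollary 4.

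**(b) ⇒ (c).** Take any $H$ and $c$ as in (b), and suppose that $F\times F'\le G$ with $F\cong F'\cong F_2$. The groups $F\cap H$ and $F'\cap H$ are non-abelian free groups, so they are not nilpotent. Choose non-trivial elements $a\in\gamma_c(F\cap H)$ and $b\in\gamma_c(F'\cap H)$. They generate a copy of $\mathbb Z^2$ in $\gamma_c(H)$, a contradiction.

**(c) ⇒ (a).** Here $H$ is cocompact special and does not contain $F_2\times F_2$. Take $Z=Z_0$ from Proposition 5. Since $Z'\supset Z_0$, the graph $\widehat H_{Z'}$ is hyperbolic. By (3), so is $\widehat G_Z$. ∎

**Remark.** The conjugates in (3), which do not appear in the finite-index argument of [G1, §5.2], are necessary. Let $G=\mathbb Z^2\rtimes\mathbb Z/2$, with the involution exchanging the coordinates, and take $H=\mathbb Z^2$ and $Z=\{(1,0)\}$. Then $\widehat G_Z$ is bounded and $\widehat H_Z$ is not. This is why Proposition 5 is stated for every finite $Z\supset Z_0$.

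## References

- [Ba] A. Baudisch, *Subgroups of semifree groups*, Acta Math. Acad. Sci. Hungar. 38 (1981), 19–28.
- [Bo] B. H. Bowditch, *Uniform hyperbolicity of the curve graphs*, Pacific J. Math. 269 (2014), 269–280.
- [BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
- [Br] R. Brooks, *Some remarks on bounded cohomology*, in Riemann Surfaces and Related Topics, Ann. of Math. Stud. 97 (1981), 53–63.
- [Ch] V. Chepoi, *Graphs of some CAT(0) complexes*, Adv. in Appl. Math. 24 (2000), 125–179.
- [Dr] C. Droms, *Graph Groups*, PhD thesis, Syracuse University, 1983.
- [DK] G. Duchamp and D. Krob, *The lower central series of the free partially commutative group*, Semigroup Forum 45 (1992), 385–394.
- [G1] A. Genevois, *Cyclic hyperbolicity in CAT(0) cube complexes*, arXiv:2109.07186.
- [G2] A. Genevois, *Polynomial hyperbolicity and products of free groups*, arXiv:2605.20419.
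- [HW] F. Haglund and D. T. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008), 1551–1620.
- [HsW] T. Hsu and D. T. Wise, *Separating quasiconvex subgroups of right-angled Artin groups*, Math. Z. 240 (2002), 521–548.
- [KM] M. I. Kargapolov and Ju. I. Merzljakov, *Fundamentals of the Theory of Groups*, Springer, 1979.
- [Sa] M. Sageev, *Ends of group pairs and non-positively curved cube complexes*, Proc. London Math. Soc. 71 (1995), 585–617.
- [Se] H. Servatius, *Automorphisms of graph groups*, J. Algebra 126 (1989), 34–60.
- [Wa] R. D. Wade, *The lower central series of a right-angled Artin group*, arXiv:1109.1722.
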